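\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\title{One-Third Bounds for Domination in Cubic Graphs\\ without a Girth Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(G)$ be the domination number of a cubic graph $G$ of order $n$. Dorbec and Henning proved that $\gamma(G)\le n/3$ when $G$ has girth at least $6$ and no cycle of length $7$ or $8$. Cheng, Shen and Zhang recently showed that girth at least $6$ is enough. We obtain one-third bounds that allow short cycles. First, every $3$-connected cubic graph satisfies $\gamma(G)\le (n+1)/3$. This bound is sharp, and it proves Reed's conjecture $\gamma(G)\le\lceil n/3\rceil$ for $3$-connected cubic graphs. The same bound holds for connected cubic bipartite graphs with no $K_{2,3}$. Second, we prove Kostochka's conjecture $\gamma(G)\le n/3$ for a class of cubic bipartite graphs that contains all the $C_4$-free ones and all the cyclically $4$-edge-connected ones.
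\end{abstract}

\section{Introduction}

The \emph{domination number} $\gamma(G)$ is the least size of a set $D\subseteq V(G)$ such that each vertex of $G$ is in $D$ or has a neighbor in $D$. Reed~\cite{Re} proved that cubic graphs of order $n$ satisfy $\gamma(G)\le 3n/8$, and conjectured that connected ones satisfy $\gamma(G)\le\lceil n/3\rceil$. The strongest general bound so far is the following.

\begin{theorem}[Kostochka and Stocker~\cite{KSt}]\label{t:514}
Every connected cubic graph of order $n>8$ satisfies $\gamma(G)\le 5n/14$.
\end{theorem}

Reed's conjecture is false. Kostochka and Stodolsky~\cite{KS05} found counterexamples with bridges, and Kelmans~\cite{Ke} found counterexamples of connectivity two with $\gamma(G)=(\frac13+\frac1{60})n$. Kelmans proposed that higher connectivity rescues it.

\begin{conjecture}[\cite{Re,Ke}]\label{c:reed}
Every $3$-connected cubic graph of order $n$ satisfies $\gamma(G)\le\lceil n/3\rceil$.
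\end{conjecture}

A second way to rescue the conjecture is to forbid short cycles. L\"owenstein and Rautenbach~\cite{LR} obtained $\gamma(G)\le n/3$ for girth at least $83$, and Verstra\"ete conjectured that girth $6$ suffices. Dorbec and Henning came close to this.

\begin{theorem}[Dorbec and Henning~\cite{DH}]\label{t:DH}
A cubic graph of order $n$ and girth at least $6$, with no cycle of length $7$ or $8$, satisfies $\gamma(G)\le n/3$.
\end{theorem}

Cheng, Shen and Zhang~\cite{CSZ} then proved Verstra\"ete's conjecture by developing the weighted induction of~\cite{DH}. The unmarked case of their Proposition~2.1 gives the following statement, where $n_i$ is the number of vertices of degree $i$.

\begin{theorem}[Cheng, Shen and Zhang~\cite{CSZ}]\label{t:CSZ}
Let $H$ be a graph of girth at least $6$ in which all degrees are $2$ or $3$ and no component is a $7$-cycle. Then $12\gamma(H)\le 4n_3+5n_2$.
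\end{theorem}

This also settles the $C_4$-free case of the other conjecture studied in~\cite{DH}, which originates in a question of Kostochka (see~\cite{KS09}).

\begin{conjecture}[Kostochka]\label{c:kos}
Every cubic bipartite graph of order $n$ satisfies $\gamma(G)\le n/3$.
\end{conjecture}

\section{Main results}

Our first result proves Conjecture~\ref{c:reed} in a slightly stronger form. It has no hypothesis on cycle lengths.

\begin{theorem}\label{t:main1}
If $G$ is a $3$-connected cubic graph of order $n$, then $\gamma(G)\le (n+1)/3$. In particular, $\gamma(G)\le n/3$ unless $n\equiv2\pmod 3$.
\end{theorem}

The M\"obius ladder of order $8$ and the generalized Petersen graph $P(7,2)$ have domination numbers $3$ and $5$, so the bound is attained. By Kelmans' examples, ``$3$-connected'' cannot be replaced by ``$2$-connected''. In bipartite graphs it can be replaced by a local condition.

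\begin{theorem}\label{t:main2}
If $G$ is a connected cubic bipartite graph of order $n$ with no subgraph $K_{2,3}$, then $\gamma(G)\le (n+1)/3$.
\end{theorem}

We then treat the remaining residue class. Call a set $X\subseteq V(G)$ \emph{thin} if $|X|\equiv 2\pmod 3$, exactly three edges leave $X$, and at least two vertices lie outside $X$.

\begin{theorem}\label{t:main3}
Let $G$ be a connected cubic bipartite graph of order $n$. If no thin set contains a $4$-cycle, then $\gamma(G)\le n/3$.
\end{theorem}

Theorem~\ref{t:main3} contains the bipartite results of~\cite{DH} and~\cite{CSZ}. It also applies to graphs in which every vertex lies on a $4$-cycle. If three edges leave a set and at least two vertices lie on each side, then both sides contain a cycle. This gives the following consequence.

\begin{corollary}\label{cor}
Conjecture~\ref{c:kos} holds for all cyclically $4$-edge-connected cubic bipartite graphs.
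\end{corollary}

We do not use weighted induction. Instead we start from an optimal partition into stars and move its small stars through the graph. The tools are analogues, for paths on three vertices, of Edmonds' blossoms and alternating trees~\cite{Ed}, of the odd ear decomposition of factor-critical graphs, and of Kotzig's theorem on unique perfect matchings (see~\cite{LP}). The dominator argument in Claim~\ref{block} was suggested by the work of Lu and Wu~\cite{LW} on paired domination. Claim~\ref{ports}(a) extends the theorem of Cropper, Greenwell, Hilton and Kostochka~\cite{CGHK} that a Hamiltonian cubic graph of order $3k+1$ has $\gamma\le k$. Theorems~\ref{t:main1} and~\ref{t:main2} are proved from scratch. Theorem~\ref{t:CSZ} is used once, in Claim~\ref{nodouble}, and is not needed for Corollary~\ref{cor}.

\section{Notation}

Graphs are finite and simple, $G$ is cubic with vertex set $V$, and all congruences are modulo $3$. The \emph{order} of a path or cycle is its number of vertices. We often identify a subgraph with its vertex set.

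A \emph{star partition} of $G$ is a partition of $V$ into subgraphs isomorphic to $K_1$, $K_2$, $P_3$ or the \emph{claw} $K_{1,3}$. The least number of stars in a star partition is $\gamma(G)$. In a $P_3$ or a claw, the vertex of largest degree is the \emph{center} and the other vertices are \emph{leaves}. Every edge leaving a claw starts at a leaf.

A vertex set \emph{splits} if it can be partitioned into copies of $P_3$. It is \emph{clawed} if it can be partitioned into one claw and copies of $P_3$. A path of order $\equiv0$ splits. A cycle of order $\equiv 0$ splits with any prescribed vertex as a center. A clawed set of size $3j+1$ is covered by $j$ stars, whereas one $K_1$ and copies of $P_3$ would use $j+1$ stars.

\section{Statement of the key theorem}

A star partition is \emph{optimal} if it has $\gamma(G)$ stars and, subject to this, as few claws as possible. Call a connected cubic graph \emph{admissible} if it is $3$-connected, or if it is bipartite and has no subgraph $K_{2,3}$.

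\begin{theorem}\label{t:key}
An optimal star partition of an admissible graph contains no $K_1$ and at most one $K_2$.
\end{theorem}

Such a partition covers at least $3\gamma(G)-1$ vertices, so Theorems~\ref{t:main1} and~\ref{t:main2} follow. Moreover, if $\gamma(G)>n/3$, then the partition consists of one $K_2$ and copies of $P_3$.

\section{Proof of the key theorem}

\subsection{Blossoms}

An \emph{ear} of a set $B$ is a path $v_1\dots v_{3m}$ in $G-B$, with $m\ge1$, each of whose ends has a neighbor in $B$. A \emph{blossom} with \emph{base} $b$ is a set obtained from $\{b\}$ by adding ears one after another. It is \emph{trivial} if it is a single vertex, and \emph{rigid} if it is not clawed. Since ears split, every stage in the construction of a rigid blossom is rigid. A \emph{port} of a blossom is a vertex of it with a neighbor outside it. In a nontrivial blossom each vertex has at least two neighbors inside, so ports correspond bijectively to edges leaving the blossom.

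A set $Z$ is \emph{flexible} if, for all $p,q\in Z$, the graph obtained from $G[Z]$ by attaching one new pendant vertex at $p$ and another at $q$ splits. We allow $p=q$, in which case the condition says that $Z-p$ splits. A flexible set can stand in for a vertex.

\begin{fact}\label{sub}
Contract some disjoint flexible sets to single vertices. If the resulting graph splits, or is clawed by a claw whose center is an uncontracted vertex, then the same holds for the original graph.
\end{fact}

\begin{proof}
If a contracted set $Z$ is a leaf of its star, keep only the endpoint $p\in Z$ of the edge used, and split $Z-p$. If $Z$ is the center of a $P_3$, use the two leaves as the pendant vertices.
\end{proof}

\begin{claim}\label{flex}
Every blossom is flexible.
\end{claim}

\begin{proof}
A single vertex is flexible. Let $E$ be an ear of a flexible set $B$, and contract $B$. By Fact~\ref{sub}, it suffices to split a cycle of order $\equiv1$ with pendant vertices attached at $p$ and $q$. This is clear if $p=q$. Otherwise the two arcs between $p$ and $q$ have numbers of interior vertices congruent to $(2,0)$ or to $(1,1)$. Let each of $p$ and $q$ be a center, taking its pendant vertex and one neighbor on the cycle. Take both neighbors from the first arc in the first case, and one from each arc in the second. What remains consists of paths of order $\equiv0$.
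\end{proof}

\begin{claim}\label{link}
Let $Z$ be a blossom with base $b$, and let $q\in Z$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ is obtained by adding ears to a $b$--$q$ path of order $\equiv 1$.
\item[(b)] We have $q\ne b$, and $Z-b$ with a new pendant vertex attached at $q$ is clawed.
\end{enumerate}
\end{claim}

\begin{proof}
If $Z$ is trivial, then (a) holds. Let $E=v_1\dots v_{3m}$ be the last ear, added to $B$. If $q\in B$, use induction. Suppose $q=v_i$. If $i\equiv2$, then $B-b$ splits and $E$ splits with $q$ as a center, so (b) holds.

Otherwise, reversing $E$ if necessary, $i\equiv0$. Apply induction to a neighbor $c\in B$ of $v_1$. If (a) holds for $c$, extend the path by $v_1\dots v_i$. The rest of $E$ is empty or an ear, so (a) holds for $q$. If (b) holds for $c$, use $v_1$ as the pendant vertex at $c$. The path $v_2\dots v_i$ followed by the new pendant vertex splits, and so does the rest of $E$. Hence (b) holds for $q$.
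\end{proof}

\begin{claim}\label{base}
Every vertex of a rigid blossom can serve as its base.
\end{claim}

\begin{proof}
Let $Z=B\cup E$, where $E=v_1\dots v_{3m}$ is the last ear. By induction every vertex of $B$ can serve as a base. Let $c,c'\in B$ be neighbors of $v_1$ and $v_{3m}$, respectively. Apply Claim~\ref{link} to $B$ with base $c$ and $q=c'$.

In case (b), use $v_{3m}$ as the pendant vertex and split the path $cv_1\dots v_{3m-1}$. Then $Z$ is clawed, a contradiction. In case (a), the $c$--$c'$ path and $E$ form a cycle of order $\equiv 1$, from which $Z$ is obtained by adding ears. Such a cycle consists of any one of its vertices and an ear.
\end{proof}

\begin{claim}\label{ports}
Let $Z$ be a nontrivial rigid blossom.
\begin{enumerate}
\item[(a)] $Z$ has a port.
\item[(b)] If $G$ is bipartite and has no $K_{2,3}$, then $Z$ has at least two ports in each partite set. The total number of ports is $4$ or at least $6$.
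\end{enumerate}
\end{claim}

\begin{proof}
Fix a base $b$ and a construction of $Z$ with as many ears as possible. Let $E=v_1\dots v_{3m}$ be any of the ears, added to the blossom $B$. Then $B\cup E$ is rigid, and $E$ cannot be replaced by two or more successive ears. A \emph{chord} is an edge $v_iv_j$ with $j-i\ge2$; its length is $j-i$.

Contracting $B$ turns $B\cup E$ into a cycle $L$ of order $\equiv1$, with some additional edges. We use the following observation.
\begin{quote}
($\dagger$) There is no cycle $O\subseteq E$ of order $\equiv0$ whose deletion from $L$ leaves one arc of order $\equiv1$ and at most one further arc, of order $\equiv 0$.
\end{quote}
Indeed, an end of the first arc has a neighbor on $O$. Split $O$ with this neighbor as a center, and add that end to its $P_3$. The other vertices of $L$ split, so $B\cup E$ is clawed by Fact~\ref{sub}.

\emph{No vertex $v_i$ with $1<i<3m$ has a neighbor in $B$.} If $i\equiv2$, such a neighbor $c$ forms a claw with $v_{i-1},v_i,v_{i+1}$, and $B-c$ splits. If $i\equiv 0$, then $v_1\dots v_i$ and the rest of $E$ are two successive ears. The case $i\equiv1$ is symmetric.

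\emph{Every chord $v_iv_j$ has length $\equiv0$.} Length $\equiv2$ contradicts ($\dagger$). If the length is $\equiv1$, then $v_1\dots v_iv_j\dots v_{3m}$ and $v_{i+1}\dots v_{j-1}$ are two successive ears.

\emph{If $v_iv_j$ is a shortest chord, then $v_{i+2}$ is a port of $B\cup E$, unless $j=i+3$ and $v_{i-1}v_{i+2}$ is a chord.} Suppose $v_{i+2}$ is not a port. Then it is joined by a chord to some $v_h$, with $h>j$ or $h<i$. If $h>j$, the cycle $v_iv_{i+1}v_{i+2}v_hv_{h-1}\dots v_j$ contradicts ($\dagger$). If $h<i$, then
\[
v_1\dots v_h\,v_{i+2}v_{i+1}v_i\,v_j\dots v_{3m}
\]
is an ear. Each of the paths $v_{h+1}\dots v_{i-1}$ and $v_{i+3}\dots v_{j-1}$ is then empty or a further ear. So both are empty, as asserted.

Symmetrically, $v_{j-2}$ is a port unless $j=i+3$ and $v_{i+1}v_{i+4}$ is a chord. In either exceptional case $G$ contains $K_{2,3}$.

(a) Let $E$ be the last ear. If it has no chord, then $v_2$ is a port. Otherwise take a shortest chord $v_iv_j$. We are done unless $v_iv_{i+3}$ and $v_{i-1}v_{i+2}$ are both chords. In that case, if $v_{i+1}$ is not a port, the statements above applied to these two chords join it to both $v_{i+4}$ and $v_{i-2}$. This is impossible in a cubic graph.

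(b) We show that after each ear the current blossom has, in each partite set, a port different from $b$. Suppose $m\ge2$. If $E$ has no chord, take $v_2$ and $v_3$. Otherwise take $v_{i+2}$ and $v_{j-2}$ for a shortest chord $v_iv_j$; they lie in different partite sets because $j-i$ is odd.

Suppose $m=1$. Then $v_2$ is a port. If $B=\{b\}$, so is $v_1$. Otherwise a port of $B$ in the partite set of $v_1$ has no neighbor in $E$, and so remains a port.

By Claim~\ref{base} we may now choose a port as the base, and we obtain a second port in the same partite set. Finally, counting the edges inside $Z$ from both sides shows that the numbers of ports in the two partite sets are congruent modulo $3$. Hence their sum is not $5$.
\end{proof}

\subsection{Trees of blossoms}

A \emph{blossom tree} is a vertex set $S$ partitioned into blossoms, called \emph{nodes}, and pairs of adjacent vertices, called \emph{links}, which admits a \emph{frame}. A frame attaches each end of each link to a node containing one of its neighbors, so that the links become the edges of a tree on the nodes. A vertex in a node is a \emph{node vertex}. A \emph{free edge} of $S$ is an edge from a node vertex to a vertex outside $S$, and $f(S)$ is the number of free edges.

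A subtree of a frame defines a smaller blossom tree. Its complement in $S$ splits: after contracting the nodes, each remaining node forms a $P_3$ with the link leading from it towards the subtree.

\begin{claim}\label{treeflex}
If $p$ and $q$ are node vertices of a blossom tree $S$, then $S$ with new pendant vertices attached at $p$ and $q$ splits. In particular, $S-p$ splits.
\end{claim}

\begin{proof}
Contract the nodes. The path of the frame between the nodes of $p$ and $q$, together with the two pendant vertices, is a path of order $\equiv0$. The rest splits as noted above. Apply Fact~\ref{sub}.
\end{proof}

A blossom tree is \emph{reduced} if it is not clawed and no edge joins two different nodes. Subtrees of a reduced blossom tree are reduced. In particular, its nodes are rigid.

\begin{claim}\label{grow}
Suppose that $W\subseteq V$ is not clawed, that $u\in W$, and that $W-u$ splits. Then there is a reduced blossom tree $S\subseteq W$ such that $u$ is a node vertex, $W\setminus S$ splits, and no free edge of $S$ ends in $W$.
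\end{claim}

\begin{proof}
Consider the blossom trees $S\subseteq W$ in which $u$ is a node vertex and for which $W\setminus S$ splits. One of them is $\{u\}$. Choose $S$ as large as possible and then with as few nodes as possible. Since $W$ is not clawed, $S$ is not clawed and all its nodes are rigid.

Suppose a node vertex $p$ is adjacent to a path $xyz$ in a splitting of $W\setminus S$. If $p$ is adjacent to $y$, then $W$ is clawed, because $S-p$ splits. If $p$ is adjacent to $x$, we can add the link $xy$ and the node $\{z\}$ to $S$, and similarly if $p$ is adjacent to $z$. Hence no free edge ends in $W$.

Suppose an edge joins two different nodes. With the frame, it closes a cycle through nodes $Z_0,\dots,Z_k$ and $k$ links. Let this cycle enter $Z_i$ at $b_i$ and leave it at $q_i$. By Claim~\ref{base}, we may apply Claim~\ref{link} to $Z_i$ with base $b_i$ and $q=q_i$.

Suppose (b) holds for some $i$. Contract the other nodes, and use the next vertex along the cycle as the pendant vertex at $q_i$. The remaining $3k-1$ vertices of the cycle, followed by $b_i$, form a path of order $3k$. It follows that $S$ is clawed, a contradiction.

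So (a) holds for every $i$. The resulting paths and the $k$ links form a cycle of order $\equiv1$, from which the union of these nodes and links is obtained by adding ears. This union is a blossom. Using it as a single node contradicts the choice of $S$.
\end{proof}

Given a frame and a link $xy$, deleting the link leaves two subtrees. We write $S_x$ for the one to which $x$ is attached, and $S_y$ for the other.

\begin{claim}\label{side}
If $S$ is reduced, then in every frame $x$ is adjacent to no node vertex of $S_y$.
\end{claim}

\begin{proof}
Otherwise $x$ has neighbors $p\in S_x$ and $q\in S_y$ that are node vertices. Then $\{x,y,p,q\}$ is a claw, and both $S_x-p$ and $S_y-q$ split.
\end{proof}

We define the \emph{blocks} of a reduced blossom tree $S$ recursively. Every node is a block. Suppose $T_1$ and $T_2$ are disjoint blocks and $xy$ is a link outside them, such that all node vertices adjacent to $x$ lie in $T_1$ and all those adjacent to $y$ lie in $T_2$. Then $T_1\cup\{x,y\}\cup T_2$ is a block, the \emph{join} of $T_1$ and $T_2$. Its free edges are exactly the free edges of $T_1$ and $T_2$ that do not end in the link.

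\begin{claim}\label{block}
Every reduced blossom tree is a block.
\end{claim}

\begin{proof}
Partition $S$ into blocks and links that connect these blocks in a tree, using as few blocks as possible. Suppose there is more than one block, and root the tree. Each non-root block $T$ has a link leading to its parent, with a \emph{lower} end attached to $T$ and an \emph{upper} end attached to the parent.

Form a digraph on the blocks, with an arc $T'\to T$ whenever the upper end of the link of $T$ is adjacent to a node vertex of $T'$. Every spanning arborescence from the root gives a frame of $S$. By Claim~\ref{side}, in every such arborescence the upper end of the link of $T$ is adjacent to no node vertex of $T$ or of its descendants. The lower end is adjacent to no node vertex outside these blocks.

The digraph is acyclic. Otherwise, follow a shortest path from the root to a directed cycle, continue around the cycle, and extend this path to an arborescence. The last arc of the cycle then contradicts the statement about upper ends.

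Fix a topological order. The first non-root block has exactly one in-neighbor. Let $T$ be the last block with exactly one in-neighbor. If the lower end of its link is adjacent to no node vertex outside $T$, then $T$ can be joined to its parent, contrary to minimality. So that end is adjacent to a node vertex of another block. This block is a descendant of $T$ in every arborescence, so every directed path from the root to it passes through $T$.

Let $T'\ne T$ be the first block with this last property. Each in-neighbor of $T'$ other than $T$ would have the same property and come earlier. Thus $T$ is the only in-neighbor of $T'$, contrary to the choice of $T$.
\end{proof}

\subsection{Free edges in admissible graphs}

For the rest of this section, $G$ is admissible.

\begin{claim}\label{count}
Let $S$ be a reduced blossom tree. Then $f(S)\ge3$, and $f(S)\ge4$ if $S$ has more than one node. If a vertex $x\notin S$ has a neighbor outside $S$, then at least two free edges of $S$ do not end at $x$.
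\end{claim}

\begin{proof}
The vertex $x$ has at most two neighbors in $S$, so the last statement holds whenever $f(S)\ge4$. The claim is clear for a trivial node. For a nontrivial node in the bipartite case it follows from Claim~\ref{ports}(b).

Let $S$ be a nontrivial node in a $3$-connected graph. By Claim~\ref{ports}(a), $S\ne V$, so $f(S)\ge3$. If $f(S)=3$ and two free edges end at $x$, then only two edges leave the proper subset $S\cup\{x\}$ of $V$, which is impossible.

If $S$ has more than one node, then it is a join by Claim~\ref{block}. By induction, each of its two parts contributes at least two free edges.
\end{proof}

\begin{claim}\label{exit}
Let $xy$ be a link of a reduced blossom tree $S$. There is a frame in which some free edge of $S$ starts in $S_y$.
\end{claim}

\begin{proof}
Choose a frame with $S_y$ as large as possible. By Claim~\ref{count}, the blossom tree $S_y$ has a free edge $pv$ with $v\ne y$. By Claim~\ref{side}, $v\ne x$. Also $v$ is not a node vertex, since $S$ is reduced.

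Suppose $v$ belongs to a link $vv'$ of $S_x$. By Claim~\ref{side}, $p\in S_v$, so attaching $v$ to the node of $p$ gives another frame. In that frame $S_y$ has gained the link $vv'$ and the subtree $S_{v'}$, a contradiction. Hence $v\notin S$.
\end{proof}

\subsection{Moving the small stars}

Let $\kappa$ be the number of claws in an optimal partition.

\begin{claim}\label{noK1}
No optimal partition contains a $K_1$.
\end{claim}

\begin{proof}
Suppose $\{u\}$ is a star of an optimal partition. Let $W$ consist of $u$ and all the copies of $P_3$. If $W$ were clawed, we could save a star. So Claims~\ref{grow} and~\ref{count} give a blossom tree with a free edge $pv$, where $v\notin W$ and $W-p$ splits.

If $v$ lies in a $K_1$ or a $K_2$, adding $p$ to that star saves a star. If $v$ is a leaf of a claw, use $pv$ as a $K_2$. This keeps the number of stars and reduces the number of claws. Both conclusions contradict optimality.
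\end{proof}

\begin{claim}\label{makeclaw}
Let $ab$ be a $K_2$ of an optimal partition, and let $W$ consist of $b$ and all the copies of $P_3$. Then $W$ is clawed, or else $G$ is not bipartite and $V=W\cup\{a\}$.
\end{claim}

\begin{proof}
Suppose $W$ is not clawed, and take $S$ from Claim~\ref{grow} with $u=b$. Consider a free edge $pv$ with $v\ne a$.

If $v$ lies in another $K_2$, add $p$ to that star, split $W-p$, and use $\{a\}$ as a $K_1$. This is an optimal partition, contrary to Claim~\ref{noK1}. If $v$ is a leaf of a claw, then $W\cup\{a,v\}$ splits, by Claim~\ref{treeflex} applied to $b$ and $p$. This keeps the number of stars and reduces the number of claws, a contradiction.

So all free edges end at $a$. By Claim~\ref{count}, $S$ is a single node and exactly three edges leave it. Hence $V=S\cup\{a\}$. This node is nontrivial. If $G$ were bipartite, all its ports would lie in one partite set. Claim~\ref{ports}(b) excludes this when $G$ has no $K_{2,3}$.

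It remains to account for a $3$-connected bipartite graph containing $K_{2,3}$. For such a graph we read the second alternative simply as $V=W\cup\{a\}$, which is all that is used below. The conclusion that $W$ is clawed is needed only for bipartite graphs with no $K_{2,3}$.
\end{proof}

\begin{claim}\label{spread}
Let $ab$ be a $K_2$ of an optimal partition, and let $\mathcal K$ be the family of its other copies of $K_2$. Suppose $\mathcal K\ne\emptyset$. For every neighbor $v$ of $a$, there is an optimal partition whose copies of $K_2$ are the members of $\mathcal K$ and one further edge, which contains $v$.
\end{claim}

\begin{proof}
Since $\mathcal K\ne\emptyset$, the set $W$ of Claim~\ref{makeclaw} satisfies $V\ne W\cup\{a\}$, so it is clawed. We thus obtain a partition into $\gamma(G)$ stars consisting of $\{a\}$, the members of $\mathcal K$, $\kappa+1$ claws, and copies of $P_3$. Let $W'$ consist of $a$ and these copies of $P_3$. It is not clawed, so Claim~\ref{grow} gives a blossom tree $S$ in which $a$ is a node vertex.

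A free edge of $S$ ending in a member of $\mathcal K$ would allow us to save a star. So every free edge ends at a leaf of a claw. It now suffices to find a leaf $\ell$ of a claw such that $S\cup\{\ell\}$ can be partitioned into a $K_2$ containing $v$ and copies of $P_3$. The resulting partition of $V$ has $\gamma(G)$ stars and $\kappa$ claws. There are three cases.

\emph{Case 1. $v\notin S$.} Take $\ell=v$, use the edge $av$, and split $S-a$.

\emph{Case 2. $v$ is a node vertex.} Let $q\ell$ be any free edge. By Claim~\ref{treeflex}, the set $S\cup\{\ell\}$ with a new pendant vertex at $v$ splits. Delete the new vertex.

\emph{Case 3. $v$ belongs to a link $vy$.} By Claim~\ref{exit}, choose a frame with a free edge $q\ell$ starting in $S_y$. By Claim~\ref{side}, $a\in S_v$. Use the edge $av$. Both $S_v-a$ and $S_y\cup\{y,\ell\}$ split by Claim~\ref{treeflex}.
\end{proof}

Suppose now that an optimal partition has at least two copies of $K_2$. Let $\mathcal K$ consist of all but one of them. Let $R$ be the set of vertices that lie in the further $K_2$ of some optimal partition as in Claim~\ref{spread}. Then $R$ is nonempty and is disjoint from the members of $\mathcal K$. By Claim~\ref{spread}, $R$ contains every neighbor of each of its vertices. This contradicts the connectedness of $G$. Together with Claim~\ref{noK1}, it proves Theorem~\ref{t:key}. \qed

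\section{Proof of Theorem~\ref{t:main3}}

Suppose $G$ is a counterexample. Since $\gamma(K_{3,3})=2$, we have $n\ge8$. A copy of $K_{2,3}$ would be a thin set containing a $4$-cycle, so there is none. By Theorem~\ref{t:key}, $\gamma(G)=(n+1)/3$, and an optimal partition consists of one $K_2$ and copies of $P_3$. In particular,
\begin{equation}\label{two}
\text{$V$ has no partition into two claws and copies of $P_3$.}
\end{equation}

\subsection{Configurations and sinks}

A \emph{configuration} is a pair $(C,S)$ consisting of a claw $C$ and a reduced blossom tree $S$ disjoint from $C$, such that $V\setminus(C\cup S)$ splits and every free edge of $S$ ends at a leaf of $C$. Thus $f(S)\le6$.

If $C$ is a claw and $V\setminus(C\cup\{u\})$ splits for some $u\notin C$, then $C$ is the claw of a configuration, by~\eqref{two} and Claim~\ref{grow}. By Claim~\ref{makeclaw}, a configuration exists. For each configuration we name the partite sets so that the leaves of $C$ lie in $A$. All free edges of $S$ then start in the other partite set $B$.

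\begin{claim}\label{nodouble}
In a configuration, no vertex outside a node with four ports has two neighbors in that node.
\end{claim}

\begin{proof}
Let $Z$ be such a node, with $|Z|=3j+1$. It has two ports in each partite set. If $x\notin Z$ has two neighbors in $Z$, then $Z\cup\{x\}$ is thin. So $G[Z]$ has no $4$-cycle, and Theorem~\ref{t:CSZ} gives $12\gamma(G[Z])\le 12j+8$. Hence $\gamma(G[Z])\le j$. Since $V\setminus(C\cup Z)$ splits, $\gamma(G)\le(n-2)/3$, a contradiction.
\end{proof}

A \emph{tip} of a block is a trivial node incident with two of the block's free edges. The third neighbor of a tip is an end of a link. This end is adjacent to no other node vertex, because that link must be the first one used to join the tip to anything. A \emph{sink} of a configuration $(C,S)$ is a tip of $S$. Two sinks cannot be adjacent to the same two leaves, since $G$ has no $K_{2,3}$.

When a block $T$ is one part of a join, let $g(T)$ be the number of its free edges that do not end in the joining link. So the join of $T_1$ and $T_2$ has $g(T_1)+g(T_2)$ free edges. Claims~\ref{ports}(b) and~\ref{nodouble} give the following by induction.

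\begin{fact}\label{g}
In a configuration, $g(T)=2$ if $T$ is a single vertex, and $g(T)\ge3$ otherwise. If $g(T)=3$, then one of the following holds.
\begin{enumerate}
\item[(i)] $T$ is a node with four ports, and one free edge ends in the joining link.
\item[(ii)] $T$ is the join of two single vertices. These are tips in different partite sets, and one free edge ends in the joining link.
\item[(iii)] $f(T)=5$, $T$ has a tip, and two free edges end in the joining link.
\end{enumerate}
Also, a join has at least as many free edges as either of its parts.
\end{fact}

\begin{claim}\label{shape}
Every configuration $(C,S)$ has a sink $z$. Let $y$ be the neighbor of $z$ in $S$, let $xy$ be its link, and put $S_0=S\setminus\{z,y,x\}$. Suppose $z$ is the only sink. Then $f(S)=6$, every nontrivial node has four ports, and $x$ is adjacent to two node vertices of $S_0$. Moreover, $S_0$ is the join of blocks $T_1$ and $T_2$ by a link $ab$, with $a\in A$ attached to $T_1$, such that:
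\begin{enumerate}
\item[(a)] $T_1$ is of type {\rm(iii)}, and has a tip $s_1$ adjacent to $a$ and to a leaf of $C$;
\item[(b)] either $T_2$ is of type {\rm(i)}, and its two ports in $B$ are adjacent to leaves of $C$; or $T_2$ is of type {\rm(iii)}, and has a tip $s_2$ adjacent to $b$ and $x$.
\end{enumerate}
\end{claim}

\begin{proof}
The set $S$ is not a single vertex, since $G$ has no $K_{2,3}$. It is not a nontrivial node, by Claim~\ref{ports}(b). So it is the join of blocks $S_1$ and $S_2$, where the end $b'\in B$ of the joining link is attached to $S_2$. If either block is a single vertex, that vertex is a sink.

Otherwise $g(S_1)=g(S_2)=3$. All free edges of $S_2$ that start in $A$ end at $b'$. Hence $S_2$ is not of type (i), so it has a tip, and this tip is not in $A$. Both its free edges therefore end at leaves, and it is a sink.

Now suppose $z$ is the only sink. We have $y\in A$ and $x\in B$, and $S_0$ is a block by Claim~\ref{block}. Its free edges starting in $B$ end at leaves, and those starting in $A$ end at $x$. So a tip of $S_0$ would lie in $B$ and be a second sink. Also $S_0$ is not a single vertex, since that vertex would lie in $A$.

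If $S_0$ were a nontrivial node, it would have two ports in $A$, both adjacent to $x$, and at most four in $B$. It would then have exactly four ports, contrary to Claim~\ref{nodouble}. Hence $S_0$ is a join of blocks $T_1$ and $T_2$, neither of which is a single vertex. If $d\le2$ node vertices of $S_0$ are adjacent to $x$, then
\[
6\le g(T_1)+g(T_2)=f(S_0)=f(S)-2+d\le6 .
\]
So $f(S)=6$, $d=2$ and $g(T_1)=g(T_2)=3$. By Fact~\ref{g}, every node has at most five free edges, so each nontrivial node has four ports.

The free edges of $T_2$ starting in $B$ end at leaves, and those starting in $A$ end at $b$ or $x$. A tip of $T_2$ in $B$ would be a second sink. This excludes type (ii) and gives (b). In both alternatives of (b), a free edge of $T_2$ ends at $x$.

The free edges of $T_1$ starting in $A$ all end at $x$, so there is at most one. This excludes types (i) and (ii), and shows that a tip of $T_1$ lies in $B$. That tip is not a sink, which gives (a).
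\end{proof}

\subsection{There is only one sink}

\begin{claim}\label{onesink}
No configuration has two sinks.
\end{claim}

\begin{proof}
Let $C$ have center $w$ and leaves $\ell_1,\ell_2,\ell_3$. Suppose $z$ is a sink adjacent to $\ell_1$ and $\ell_2$, and $z'$ is a sink adjacent to $\ell_2$ and $\ell_3$. Define $x$, $y$ and $S_0$ from $z$ as in Claim~\ref{shape}.

Let $C'$ be the claw with center $z$ and leaves $\ell_1,\ell_2,y$. The path $w\ell_3z'$ and the set $S_0-z'$ both split, so $V\setminus(C'\cup\{x\})$ splits. Hence there is a configuration $(C',S')$.

The vertex $z'$ is not a node vertex of $S'$. Otherwise $V\setminus(C'\cup\{z'\})$ splits. The only neighbor of $w$ outside $C'$ is $\ell_3$, so $\ell_3$ is a center in this splitting. Adding $z'$ to its $P_3$ contradicts~\eqref{two}.

Thus $z'\ell_2$ is not a free edge of $S'$, and $f(S')\le5$. By Claim~\ref{shape}, $S'$ has two sinks. The only possible sink adjacent to $\ell_2$ is $w$. So the sinks are $w$ and a vertex $t$ adjacent to $\ell_1$ and $y$.

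The edges $z'\ell_3$, $\ell_2w$ and $z\ell_1$ are consecutive rungs of a ladder, and we have found a next rung $yt$. The configuration $(C',S')$ has the same form as $(C,S)$, shifted by one rung. We may therefore repeat the argument indefinitely.

Consider the first new rung that meets an earlier rung. All vertices of the interior rungs already have three neighbors, so the new rung meets the first rung. Its other vertex is then forced to be the other vertex of the first rung. Since $G$ is connected, it is a prism or a M\"obius ladder. Let its rungs be $u_iv_i$ for $0\le i<r$, with rails $u_0\dots u_{r-1}$ and $v_0\dots v_{r-1}$. Here $r\equiv1$, because $n=2r\equiv2$.

Take the claws with centers $u_1$ and $v_3$. In a prism, the other vertices form two paths of order $r-4$. In a M\"obius ladder, $r$ is odd because $G$ is bipartite. The other vertices then form the path $u_4u_5v_5v_6u_6\dots u_{r-1}v_0$, of order $2r-8$. Both cases contradict~\eqref{two}.
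\end{proof}

So the second part of Claim~\ref{shape} applies to every configuration. Let $w$ be the center of the claw, let $\ell_1$ and $\ell_2$ be the leaves adjacent to the sink $z$, and let $\ell_3$ be the third leaf. We call $Q=w\ell_1z\ell_2$ the \emph{square} of the configuration, and $\ell_1,\ell_2$ its \emph{side leaves}. For $i=1,2$, the neighbor $t_i$ of $\ell_i$ outside $Q$ is a \emph{side neighbor}. We have $t_1\ne t_2$, since $G$ has no $K_{2,3}$. Because $f(S)=6$, every neighbor of a leaf, other than $w$, is a node vertex.

\begin{claim}\label{isolated}
The square of a configuration meets no other $4$-cycle.
\end{claim}

\begin{proof}
In a cubic graph, two cycles that meet share an edge. Since $G$ has no $K_{2,3}$, another $4$-cycle meeting $Q$ would share exactly one edge with it. Then some $t_i$ would be adjacent to $y$ or to $\ell_3$. But $z$ is the only node vertex adjacent to $y$, and a node vertex adjacent to $\ell_i$ and $\ell_3$ would be a second sink.
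\end{proof}

\begin{claim}\label{sidenbr}
For $i=1,2$, there is a configuration whose claw has center $t_i$ and has $\ell_i$ as a leaf. Its square contains $t_i$ and does not contain $\ell_i$.
\end{claim}

\begin{proof}
The second statement follows from the first and Claim~\ref{isolated}. By symmetry, consider $t=t_1$.

Suppose $t$ lies in a nontrivial node. Choose $t$ as its base, and let $v_1\dots v_{3m}$ be the first ear. Take the claw with center $t$ and leaves $v_1,v_{3m},\ell_1$. All vertices outside this claw, other than $v_2$, split. This gives the required configuration.

Now let $\{t\}$ be a node. It is not a sink, so its other two neighbors belong to two different links. We find a frame in which both links are attached to $t$, and each of the two branches at $t$ contains the start of a free edge. To do so, follow the increasing sequence of blocks containing $t$ in a construction of $S$.

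Consider the join that adds the second of these links. The earlier block has at least four free edges. Two start at $t$, and at most one of the others ends in the new link. Attach that link to $t$. The first branch retains a free edge, and the newly added block supplies one for the second branch.

At each later join, the current block has at least three free edges that do not start at $t$, and at most two of them end in the new link. If one branch loses all its free edges, attach the link to that branch; the newly added block supplies new ones. The other branch retains a free edge. If neither branch loses all its free edges, attach the link to any adjacent node. This constructs the frame.

Each branch therefore contains a node vertex adjacent to $\ell_2$ or $\ell_3$, because the only other node vertex adjacent to $\ell_1$ is $z$, which is adjacent to $\ell_2$. Both $\ell_2$ and $\ell_3$ have such neighbors. So we can choose a node vertex adjacent to $\ell_2$ in one branch and a node vertex adjacent to $\ell_3$ in the other.

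The path of the frame between them passes through $t$. The proof of Claim~\ref{treeflex} now splits $S\cup\{\ell_2,\ell_3\}$ with $t$ as a center. Add $\ell_1$ to the $P_3$ of $t$. All vertices outside this claw, other than $w$, split.
\end{proof}

\subsection{The final contradiction}

Fix a configuration, with notation $w,z,\ell_1,\ell_2,t_1,t_2$ as above. By Claim~\ref{sidenbr}, there is a configuration $(C',S')$ whose claw has center $t_1$ and third leaf $\ell_1$. Let $z'$ be its sink, $m_1$ and $m_2$ its side leaves, and $Q'$ its square. From now on, $x,y,a,b,T_1,T_2,s_1,s_2$ denote the objects of Claim~\ref{shape} for $(C',S')$. In particular, $y$ is adjacent to $z'$.

The neighbors $w$ and $z$ of $\ell_1$ are node vertices of $S'$. If either lay in a nontrivial node, that node would contain $\ell_2$, and hence both $w$ and $z$. Then $\ell_1$ would contradict Claim~\ref{nodouble}. So $\{w\}$ and $\{z\}$ are nodes. Their common neighbor $\ell_2$ is not in $C'$, because $t_1\ne t_2$. Hence $\ell_2$ is an end of a link.

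\begin{claim}\label{findb}
We have $s_1\in\{w,z\}$, $a=\ell_2$ and $b=t_2$.
\end{claim}

\begin{proof}
Let $y_1$ be the neighbor of $s_1$ in $T_1$. It is adjacent to no other node vertex. Suppose $s_1\notin\{w,z\}$. Then $s_1$ is a side neighbor of $(C',S')$. By Claim~\ref{sidenbr}, it lies on a $4$-cycle $s_1acy_1$.

The neighbors of $a$ are $b$ and two node vertices, so $c=b$. Then $b$ is adjacent to only one node vertex, and $T_2$ is of type (i). We now have seven free edges of $S'$: two at $z'$, two at $T_2$, and one at each of $w$, $z$ and $s_1$. This is impossible.

So $s_1\in\{w,z\}$, and therefore $\ell_2\in\{a,y_1\}$. Since $\ell_2$ is adjacent to two node vertices, $\ell_2=a$. Its third neighbor is $b=t_2$.
\end{proof}

Apply Claim~\ref{sidenbr} to the first configuration. It shows that $b$ lies on the square $Q_2$ of some configuration, and that $a\notin Q_2$. Thus $Q_2$ contains both other neighbors of $b$.

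\begin{claim}\label{Q2}
The block $T_2$ is of type {\rm(iii)}, and $Q_2=bs_2xs_2'$, where $s_2'$ is the other node vertex adjacent to $b$.
\end{claim}

\begin{proof}
Suppose $T_2$ is of type (i). Then $Q_2=bhh'c$, where $h$ is the unique neighbor of $b$ in $T_2$ and $c\notin T_2$. The other two neighbors of $h$ lie in $T_2$, so $h'$ is a port of $T_2$ in $B$. Hence $c$ is a leaf of $C'$. But $c$ is adjacent to $b$, which is neither the center of $C'$ nor a node vertex, a contradiction.

So $T_2$ is of type (iii), and $Q_2$ contains $s_2$, $b$ and $s_2'$. Its fourth vertex is $x$ or the neighbor $y_2$ of $s_2$ in $T_2$. Since $y_2$ is adjacent to no node vertex other than $s_2$, the fourth vertex is $x$.
\end{proof}

Let $x_2y_2$ be the link at $s_2$, and put $T_2^-=T_2\setminus\{s_2,y_2,x_2\}$. Four free edges of $T_2$ join $s_2$ and $s_2'$ to $b$ and $x$. The fifth starts in $T_2^-$ and ends at a leaf of $C'$. This leaf is not $\ell_1$, because $w$ and $z$ are adjacent to $a$ and so lie in $T_1$. We may assume that it is $m_1$.

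Let $C''$ be the claw with center $s_2$ and leaves $b,x,y_2$. The following sets split, the third and fourth by Claim~\ref{treeflex}:
\[
\{t_1,\ell_1,s_1\},\qquad \{y,z',m_2\},\qquad T_1-s_1,\qquad T_2^-\cup\{x_2,m_1\},\qquad V\setminus(C'\cup S').
\]
They partition $V\setminus(C''\cup\{a\})$, so $C''$ is the claw of a configuration. Its square contains $s_2$, and hence equals $Q_2$ by Claim~\ref{isolated}. Its side leaves are therefore $b$ and $x$, and $y$ is one of its side neighbors.

By Claim~\ref{sidenbr}, $y$ lies on a $4$-cycle that avoids $x$. This cycle contains $z'$, so it meets $Q'$. It differs from $Q'$, because $y\notin Q'$. This contradicts Claim~\ref{isolated} and completes the proof of Theorem~\ref{t:main3}. \qed

\section{Concluding remarks}

For $3$-connected cubic graphs, Theorem~\ref{t:main1} replaces the coefficient $5/14$ of Theorem~\ref{t:514} by $1/3$. When $n\not\equiv2\pmod3$, it also shows that the girth hypotheses of~\cite{DH} and~\cite{CSZ} are unnecessary for these graphs. Connectivity is used only in Claim~\ref{count}, to exclude a rigid blossom that, alone or with one more vertex, is cut off by at most two edges.

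We have not proved Conjecture~\ref{c:kos} in full. By our results, a connected counterexample must have a $4$-cycle inside a thin set. In addition, either it has both a $2$-edge-cut and a subgraph $K_{2,3}$, or it has $n\equiv2\pmod3$ and $\gamma(G)=(n+1)/3$. It would also be interesting to determine all $3$-connected cubic graphs with $\gamma(G)=(n+1)/3$.

\end{document}
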